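\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\sD{{\mathscr D}}
\def\e{\varepsilon}
\def\id{\operatorname{id}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\uHom{\operatorname{\underline{Hom}}}
\def\uExt{\operatorname{\underline{Ext}}}
\def\grmod{\operatorname{grmod}}
\def\fmod{\operatorname{mod}}
\def\umod{\operatorname{\underline{mod}}}
\def\proj{\operatorname{proj}}
\def\add{\operatorname{add}}
\def\thick{\operatorname{thick}}
\def\tails{\operatorname{tails}}
\def\Tails{\operatorname{Tails}}
\def\rad{\operatorname{rad}}
\def\soc{\operatorname{soc}}
\def\tp{\operatorname{top}}
\def\rk{\operatorname{rk}}
\def\uCM{\underline{\operatorname{CM}}}
\def\Projn{\operatorname{Proj_{nc}}}

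\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Noncommutative Conics in Arbitrary Quantum Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all noncommutative conics $A=S/(f)$, where $S$ is any $3$-dimensional quantum polynomial algebra over any field and $f\in S_2$ is any regular normal element. We first show that noetherian Koszul AS-Gorenstein algebras of dimension $2$ and Gorenstein parameter $1$ correspond bijectively to $4$-dimensional Frobenius algebras $C$ equipped with an automorphism. Not all of these algebras are conics, and we determine which are. We then show that $C$ is a complete invariant of $\Projn A$, and even of the derived category $\sD^b(\tails A)$.
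\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is arbitrary unless we say otherwise, and all functors are $k$-linear. By a theorem of Witt, a smooth plane conic is determined by its even Clifford algebra, which is a quaternion algebra. The purpose of this paper is to classify noncommutative conics in the same spirit.

\begin{definition}
A {\it $3$-dimensional quantum polynomial algebra} is a noetherian AS-regular algebra $S$ of dimension $3$, generated in degree $1$, with Hilbert series $H_S(t)=(1-t)^{-3}$. A graded algebra $A$ is a {\it noncommutative conic} if $A\cong S/(f)$ for such an $S$ and a regular normal element $f\in S_2$. It is a {\it central} conic if $S$ and $f$ can be chosen with $f$ central.
\end{definition}

There are two classification problems: for the graded algebras $A$, and for the noncommutative schemes $\Projn A=(\tails A,\cA)$ of \cite{AZ}. The basic invariant is the algebra $C(A)=A^![(f^!)^{-1}]_0$ of Smith and Van den Bergh \cite{SV}. The following results are known over an algebraically closed field.
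\begin{itemize}
\item Hu, Matsuno and Mori \cite{HMM} solved both problems when $S$ is Calabi-Yau, $f$ is central and $\operatorname{char}k=0$. Each has $9$ classes.
\item Hu, Mori and Wu \cite{HMW} removed the Calabi-Yau condition from the second problem. For central conics in characteristic $0$, the schemes $\Projn A$ correspond to the $4$-dimensional Frobenius algebras, which are listed in \cite{HMTW}.
\item Chen, Li and Wu \cite{CLW} solved the first problem for normal $f$ when $A$ is an isolated singularity and $\operatorname{char}k\neq2$. The answer is given by the conjugacy classes of $\operatorname{PGL}_2(k)$ and $S_4$.
\end{itemize}
We solve both problems with no condition on $S$, $f$, the singularities or the field. To do so, we first forget the ambient plane.

\begin{definition}
An {\it abstract conic} is a noetherian Koszul AS-Gorenstein algebra of dimension $2$ and Gorenstein parameter $1$.
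\end{definition}

Every noncommutative conic is an abstract conic. We write $D$ for the $k$-linear dual.

\begin{definition}\label{def.A}
Let $C$ be a $4$-dimensional Frobenius algebra and $\mu\in\Aut C$.
\begin{enumerate}
\item $A(C,\mu)$ is the quadratic algebra generated by the $3$-dimensional space $C/k1$ whose relations are the images of the tensors $\sum a_i\otimes b_i\in C\otimes C$ satisfying
$$\sum\mu(c)a_i\otimes b_i=\sum a_i\otimes b_ic\qquad\text{for all }c\in C.$$
\item The group $\Aut C$ acts on $L:=DC\otimes_CDC$, which is a free left $C$-module of rank $1$. We call $\mu$ {\it admissible} if it has an eigenvector which generates this module.
\end{enumerate}
\end{definition}

Two pairs $(C,\mu)$, $(C',\mu')$ are isomorphic if $\alpha\mu=\mu'\alpha$ for some algebra isomorphism $\alpha:C\to C'$.

\begin{theorem}[Theorems \ref{thm.abs}, \ref{thm.emb}]
The assignment $(C,\mu)\mapsto A(C,\mu)$ is a bijection from isomorphism classes of pairs to isomorphism classes of abstract conics. The algebra $A=A(C,\mu)$ is a noncommutative conic if and only if $\mu$ is admissible, and then $C(A)\cong C$.
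\end{theorem}

Admissibility is automatic in the situation of \cite{CLW}, but not in general. For instance,
$$k\langle x,y,z\rangle/\big(x^2,\;y^2,\;z^2,\;(x+y)z+az(x+y)\big)$$
is an abstract conic for every $a\neq0$, and is a noncommutative conic only for $a=\pm1$ (Example \ref{ex.non}).

Over the fields considered in \cite{HMM} we can list all admissible pairs. Put
$$C_q=k\langle u,v\rangle/(u^2,v^2,vu-quv),\qquad C_J=k\langle u,v\rangle/(u^2,uv+vu,v^2-uv),$$
where $q\neq0$. Let $N$ be the path algebra of the oriented $2$-cycle with arrows $u,v$, modulo $(uv,vu)$. We name some automorphisms by their effect on $u$ or on $(u,v)$:
\begin{align*}
d_a&:u\mapsto au, & d_{a,b}&:(u,v)\mapsto(au,bv),\\
\sigma_a&:(u,v)\mapsto(v,au), & g_{a,c}&:(u,v)\mapsto(au,cu+av).
\end{align*}
In a non-local algebra, $\sigma_a$ interchanges the two standard idempotents and the others fix all standard idempotents. For $p\in W:=ku+kv$, we define $\tau_p$ on $C_q$ and $C_J$ by $x\mapsto x+xp$ $(x\in W)$, and on $N$ as conjugation by $1+p$. Finally, $\pi$ interchanges two factors $k$.

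\begin{theorem}[Theorem \ref{thm.list}]
Let $k$ be algebraically closed of characteristic $0$. The noncommutative conics are exactly the algebras $A(C,\mu)$ in Table 1, where $a,b\in k^\times$, $c\in k$, and one $q$ is taken from each pair $\{q,q^{-1}\}$. The only repetition is that $d_{a,b}$ and $d_{b,a}$ give the same algebra in the rows marked $*$.
\end{theorem}

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|}
\multicolumn{2}{c}{Table 1}\\ \hline
$C$ & $\mu$\\ \hline\hline
$M_2(k)$ & one from each conjugacy class of $\operatorname{PGL}_2(k)$\\ \hline
$k^4$ & one from each conjugacy class of $S_4$\\ \hline
$k^2\times k[u]/(u^2)$ & $d_a\ (a^2=1)$,\quad $\pi d_a\ (a^4=1)$\\ \hline
$k\times k[u]/(u^3)$ & $d_a\ (a^4=1)$\\ \hline
$k[u]/(u^2)\times k[v]/(v^2)$\quad $*$ & $d_{a,a}$,\quad $d_{a,-a}$,\quad $\sigma_a$\\ \hline
$k[u]/(u^4)$ & $d_a$\\ \hline
$N$\quad $*$ & $d_{a,b}$,\quad $\sigma_a$,\quad $\tau_ud_{1,a}$,\quad $\tau_{u+v}$,\quad $\tau_u\sigma_1$\\ \hline
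$C_{-1}$\quad $*$ & $d_{a,b}$,\quad $g_{a,1}$,\quad $\tau_ud_{1,a}$,\quad $\tau_vg_{1,1}$\\ \hline
$C_1$\quad $*$ & $d_{a,b}$,\quad $\sigma_a$\\ \hline
$C_q$\quad $(q\neq\pm1)$ & $d_{a,b}$\\ \hline
$C_J$ & $g_{a,c}$,\quad $\tau_u$,\quad $\tau_vg_{1,b}$\\ \hline
\end{tabular}
\end{center}
\medskip

The first two rows are the cases treated in \cite{CLW}. For the second problem, the automorphism disappears.

\begin{theorem}[Theorem \ref{thm.tor}]
For $A=A(C,\mu)$ and $A'=A(C',\mu')$,
$$C\cong C'\iff\Projn A\cong\Projn A'\iff\sD^b(\tails A)\cong\sD^b(\tails A').$$
\end{theorem}

Every $C$ comes from a central conic. Hence the list of schemes in \cite{HMW} remains complete when $f$ is only normal. Moreover, its members are distinguished by their derived categories, without reference to the structure sheaf.

Several ingredients have earlier sources. The algebra $A(C,\mu)^!$ is a noncommutative form of the coordinate ring of a Gorenstein scheme of length $4$ in its canonical plane embedding \cite{CE}. For one choice of $\mu$ it is a homogenization of $C$, as in \cite{HMW}. Frobenius algebras of rank $4$ were used to construct noetherian algebras of preprojective type in \cite{PT}. For isolated singularities, tilting objects like the one in Section \ref{sec.proj} appear in \cite{HMM} and \cite{CLW}. We do not use the list of $3$-dimensional quantum polynomial algebras.

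\section{Preliminaries}

Modules are right modules unless stated otherwise, and $\uHom$, $\uExt$ denote graded Hom and Ext. A noetherian connected graded algebra $A$ is {\it AS-Gorenstein of dimension $d$ and Gorenstein parameter $l$} if, on both sides, $A$ has injective dimension $d$, $\uExt^d(k,A)\cong k(l)$, and $\uExt^i(k,A)=0$ for $i\neq d$. The quadratic dual $A^!$ is formed with the pairing $(\xi\otimes\eta)(a\otimes b)=\xi(a)\eta(b)$. If $A$ is Koszul, then so is $A^!$, and $H_A(t)H_{A^!}(-t)=1$.

\begin{lemma}\label{lem.std}
Let $A$ be a connected graded algebra finitely generated in degree $1$, and let $f\in A_m$ be a regular normal element, $m\geq1$.
\begin{enumerate}
\item $A$ is noetherian AS-Gorenstein of dimension $d$ and parameter $l$ if and only if $A/(f)$ is so of dimension $d-1$ and parameter $l-m$.
\item If $m=1$, $f$ is central and $A/(f)$ is Koszul, then $A$ is Koszul.
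\item If $m=2$ and $A$ is Koszul, then $A/(f)$ is Koszul, and the kernel of $(A/(f))^!\to A^!$ is generated by a regular normal element $f^!$ of degree $2$. The element $f$ is central if and only if $f^!$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Section 3]{Le} for (1), \cite[Chapter 2, Section 5]{PP} for (2), and \cite[Theorem 1.2, Corollary 1.4]{ST} for the first sentence of (3).

Let $I$ and $I'=I\oplus kf$ be the relation spaces of $A$ and $A/(f)$, and scale $f^!$ so that $f^!(f)=1$. The space dual to $(A/(f))^!_3$ is $(I'\otimes A_1)\cap(A_1\otimes I')$. An element $y$ of it is congruent to some $f\otimes a$ modulo $I\otimes A_1$, and to some $a'\otimes f$ modulo $A_1\otimes I$. Then $fa=a'f$ in $A$. If $f$ is central, then $a=a'$, so $(f^!\xi)(y)=\xi(a)=(\xi f^!)(y)$ for all $\xi\in DA_1$. Thus $f^!$ is central. The converse follows by symmetry.
\end{proof}

Quantum polynomial algebras are Koszul \cite[Theorem 5.11]{Sm}, so Lemma \ref{lem.std} shows that noncommutative conics are abstract conics. By a {\it presentation} of $A$ we mean a surjection $S\to A$ which exhibits $A$ as a noncommutative conic $S/(f)$, up to isomorphism over $A$.

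\begin{lemma}\label{lem.pres}
Let $B$ be a noetherian Koszul AS-Gorenstein algebra of dimension $1$ with $H_B(t)=(1+t)^2/(1-t)$. Then $f\mapsto kf^!$ is a bijection from the presentations $B^!=S/(f)$ to the lines in $B_2$ spanned by regular normal elements.
\end{lemma}

\begin{proof}
A presentation is recovered from $f^!$, since $S=(B/(f^!))^!$. Conversely, let $w\in B_2$ be regular and normal. By Lemma \ref{lem.std}, $B/(w)$ is a Koszul Frobenius algebra with Hilbert series $(1+t)^3$. Hence $S=(B/(w))^!$ is AS-regular of dimension $3$ with Hilbert series $(1-t)^{-3}$ \cite[Proposition 5.10]{Sm}, and is therefore noetherian \cite[Theorem 8.1]{ATV}. By Lemma \ref{lem.std} (3), $B^!=S/(w^!)$ is a presentation.
\end{proof}

For a graded automorphism $\alpha$ of $A$, the {\it twist} $A^\alpha$ is the space $A$ with the product $x*y=x\alpha^i(y)$ for $x\in A_i$. By \cite{Z}, there is an equivalence between the categories of graded modules over $A$ and $A^\alpha$ which preserves all shifts of the free module of rank $1$ and of $k$. Twisting preserves and reflects the properties of being Koszul and of being noetherian AS-Gorenstein with given dimension and parameter.

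For a finite dimensional algebra $C$, the bimodule structure on $DC$ is $(a\xi b)(c)=\xi(bca)$, and $\alpha\in\Aut C$ acts by $\xi\mapsto\xi\circ\alpha^{-1}$. A {\it Frobenius form} is an element $\e\in DC$ such that $DC=C\e$, or equivalently $DC=\e C$. Its {\it Nakayama automorphism} $\nu$ is defined by $\e c=\nu(c)\e$, that is, $\e(cx)=\e(x\nu(c))$.

For a nondegenerate bilinear form $\beta$ on a $2$-dimensional space $W$, let $C_\beta=k\oplus W\oplus ks$ be the graded algebra with $xy=\beta(x,y)s$ for $x,y\in W$. The algebras $C_q$ and $C_J$ are of this form, with $s=uv$.

\begin{lemma}\label{lem.four}
Let $C$ be a $4$-dimensional Frobenius algebra.
\begin{enumerate}
\item $C$ is a product of local algebras, or $C\cong M_2(k)$, or $C\cong N$.
\item If $k$ is algebraically closed and $C$ is a product of local algebras, then $C$ is a product of algebras $k[u]/(u^n)$, or $C\cong C_\beta$ for some $\beta$.
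\item $C$ has a Frobenius form $\e$ with $\e(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $C$ is not basic, then $C\cong M_2(k)$ by dimension. Suppose that $C$ is basic and has a non-local block. No projective module of that block is simple, since it would be injective and form a block by itself. So $C$ has exactly two indecomposable projectives, each with two $1$-dimensional composition factors. Since $C$ is connected and self-injective, $C\cong N$.

(2) A local factor which needs at least two generators has $\rad^2\neq0$, because its socle is $1$-dimensional. So it has dimension $4$ and $\rad^2=\soc$, and it is some $C_\beta$.

(3) A functional is a Frobenius form if and only if its kernel contains no minimal right ideal. If $C$ is not semisimple, then $1\notin\soc C$, so the value at $1$ can be changed freely. For $M_2(k)$, take the sum of the off-diagonal entries. On a product of division algebras, every functional which is nonzero on each factor is a Frobenius form. The claim is then clear if some factor is larger than $k$, and for $k^4$ we take $(1,-1,1,-1)$.
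\end{proof}

\section{Classification of abstract conics}

Let $C$ be a $4$-dimensional Frobenius algebra with a Frobenius form $\e$, and let $\mu\in\Aut C$. Write $(DC)_\mu$ for $DC$ with the right action $\xi\cdot c=\xi\mu(c)$. Its tensor algebra over $C$ is the skew polynomial ring $C[\e;\nu\mu]$, which is the nonnegative part of
$$\Lambda(C,\mu):=C[\e^{\pm1};\nu\mu],\qquad\deg\e=1.$$
Define $\lambda:\Lambda(C,\mu)_1\to k$ by $\lambda(\xi)=\xi(1)$. Then, in $\Lambda(C,\mu)$,
\begin{equation}\label{eq.mu}
\lambda(xc)=\lambda(\mu(c)x)\qquad(\deg x=1,\ c\in C).
\end{equation}
We consider the subalgebra
$$B(C,\mu):=k\oplus\ker\lambda\oplus\Lambda(C,\mu)_{\geq2}.$$
It does not depend on $\e$, and its Hilbert series is $(1+t)^2/(1-t)$. The group $\Aut C$ acts on the tensor algebra of $DC$ and preserves $\lambda$. The twist of this tensor algebra by $\mu$ is the tensor algebra of $(DC)_\mu$, so
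\begin{equation}\label{eq.twist}
B(C,\mu)=B(C,\id)^\mu .
\end{equation}

\begin{proposition}\label{prop.con}
Let $C$, $\e$, $\nu$ and $\mu$ be as above.
\begin{enumerate}
\item $B(C,\mu)$ is a noetherian Koszul AS-Gorenstein algebra of dimension $1$, and $B(C,\mu)^!=A(C,\mu)$.
\item If $\e(1)=0$, then $A(C,\nu^{-1})$ is a central conic. It is free of rank $2$ on each side over a graded subalgebra $P$ which is a twist of $k[x,y]$.
\item $A(C,\mu)=A(C,\id)^\mu$ is an abstract conic with Hilbert series $(1+t)/(1-t)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem.four} we may assume throughout that $\e(1)=0$. Put $V=\ker\e$ and $B=B(C,\nu^{-1})$.

(1) We have $B_1=V\e$, and $\e\in B_1$ is a regular central element with
$$B/(\e)=k\oplus V/k\oplus C/V.$$
For the form $\e(ab)$ on $C$, both orthogonals of $V$ are $k1$. So the form is nondegenerate on $V/k$, and $B/(\e)$ is Frobenius. Let $P$ be the algebra on two generators whose one relation is this form. Since the form is nondegenerate, $P$ is a twist of $k[x,y]$. Hence $P^!$ is Koszul with Hilbert series $(1+t)^2$, and $B/(\e)=P^!$. Lemma \ref{lem.std} now gives the first assertion for $B$, and \eqref{eq.twist} gives it for every $\mu$.

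The dual of $B(C,\mu)_1=\ker\lambda$ is $C/k1$. The relation space of $B(C,\mu)^!$ is the image of the dual of multiplication,
$$D\big((DC)_\mu\otimes_C(DC)_\mu\big)\subset C\otimes C\longrightarrow C/k1\otimes C/k1.$$
The subspace on the left consists of the tensors which annihilate all $\xi\mu(c)\otimes\eta-\xi\otimes c\eta$. These are the tensors in Definition \ref{def.A}.

(2) Apply Lemmas \ref{lem.pres} and \ref{lem.std} (3) to $\e^2$ to see that $A=B^!$ is a central conic. Choose a basis $1,u,v,s$ of $C$ with $u,v\in V$ and $\e(s)=1$. Let $z,x,y\in A_1$ be dual to $\e,u\e,v\e$. The relations of $A$ are the four coefficients of $(1\otimes z+u\otimes x+v\otimes y)^2\in C\otimes k\langle x,y,z\rangle$. They have the form
$$z^2+q_0,\qquad zx+xz+q_1,\qquad zy+yz+q_2,\qquad q_3,$$
where $q_i\in k\langle x,y\rangle_2$ and $q_3$ is the relation of $P$. So $1,z$ generate $A$ as a $P$-module on each side. They form a basis because $H_A(t)=(1+t)H_P(t)$.

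(3) The tensors defining $A(C,\mu)$ are the images under $1\otimes\mu^{-1}$ of those defining $A(C,\id)$. Hence $A(C,\mu)=A(C,\id)^\mu$, and the rest follows from (2).
\end{proof}

We now recover $(C,\mu)$ from an arbitrary abstract conic $A$. Put $B=A^!$ and
$$\Lambda=\varinjlim_n\uHom_B(B_{\geq n},B),\qquad C=\Lambda_0.$$
Composition makes $\Lambda$ a graded algebra, and left multiplication gives a homomorphism $B\to\Lambda$. If $x\in\Lambda$ is represented by $\phi:B_{\geq n}\to B$, then $xb=\phi(b)$ for $b\in B_{\geq n}$. In particular, $xB_{\geq n}=0$ implies $x=0$. Let $\theta\in B_1\otimes A_1$ be the canonical element. It satisfies $\theta^2=0$ in $B\otimes A$.

\begin{lemma}\label{lem.lam}
In this situation the following hold.
\begin{enumerate}
\item $B\subset\Lambda$, $B_{\geq2}=\Lambda_{\geq2}$, and $B_1$ is the kernel of a nonzero functional $\lambda$ on $\Lambda_1$.
\item Each $\Lambda_i$ is finite dimensional, and $(x,y)\mapsto\lambda(xy)$ is a perfect pairing $\Lambda_i\times\Lambda_{1-i}\to k$.
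\item $\Lambda$ is strongly graded.
\item Left multiplication by $\theta$ makes $\Lambda\otimes A$ an exact complex.
\item Let $X=\theta(C\otimes A)\subset\Lambda_1\otimes A$, graded by the degree in $A$. There is an exact sequence
\begin{equation}\label{eq.fund}
0\to A(-1)\xrightarrow{\ \theta\ }X\xrightarrow{\ \lambda\otimes1\ }A\to k\to0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $B\otimes A$ with left multiplication by $\theta$. By the Koszul resolutions over $A$ and over $B$, its cohomology at $B_i\otimes A_j$ is both $\uExt^i_{A^{\rm op}}(k,A)_{j-i}$ and $\uExt^j_{B^{\rm op}}(k,B)_{i-j}$. So this cohomology is $k$ for $(i,j)=(2,1)$ and zero otherwise. Right multiplication by $\theta$ treats right modules in the same way. Thus, on both sides, $\uExt^j(k,B)=0$ for $j\neq1$, and $\uExt^1(k,B)$ is $k$, placed in degree $1$.

(1) We obtain an exact sequence
$$0\to B\to\Lambda\to\varinjlim\uExt^1_B(B/B_{\geq n},B)\to0.$$
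The functor $\uExt^1_B(-,B)$ is exact on finite dimensional modules. So the transition maps are injective, and $\dim(\Lambda/B)_{1-i}=\dim B_i$ for all $i\in\ZZ$. This proves (1) and the finiteness in (2).

(2) The right $B$-module $\Lambda$ has zero socle. So does the left $B$-module $\Lambda$: if $B_1x=0$, then $xB_{\geq n}$ lies in the left socle of $B$ for large $n$, so it is zero. On either side, the connecting map therefore embeds $\soc(\Lambda/B)$ in $\uExt^1(k,B)$, and hence $\soc(\Lambda/B)=(\Lambda/B)_1$. Since $\Lambda/B$ is bounded above, every nonzero graded submodule meets the socle. Together with the dimension formula, this shows that $\lambda$ induces perfect pairings
$$(\Lambda/B)_{1-i}\times B_i\to k,\qquad B_i\times(\Lambda/B)_{1-i}\to k\qquad(i\in\ZZ).$$
If $x\in\Lambda_i$ and $\lambda(x\Lambda_{1-i})=0$, then the first family of pairings gives $x\in B_i$, and the second gives $x=0$. The other side is symmetric.

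(3) If $y\in\Lambda_{-i}$ and $\lambda(\Lambda_iB_1y)=0$, then $B_1y=0$ by (2), so $y=0$. Hence $\Lambda_iB_1=\Lambda_{i+1}$. Likewise $B_1\Lambda_i=\Lambda_{i+1}$, so $\Lambda_{-1}\Lambda_1=\Lambda_1\Lambda_{-1}=C$.

(4) The complex computes $\uExt^*_{B^{\rm op}}(k,\Lambda)$. By the proof of (2), the left module $\Lambda/B$ is a shift of the graded dual of $B$, so it is graded injective, and the connecting map $\soc(\Lambda/B)\to\uExt^1(k,B)$ is bijective. The long exact sequence gives $\uExt^*_{B^{\rm op}}(k,\Lambda)=0$.

(5) By (4), the kernel of $\lambda\otimes1$ on $X$ is the kernel of $\theta$ on $B_1\otimes A$. By the first paragraph, this is $\theta A\cong A(-1)$. For $c\in C$, the image of $\theta c$ in $A_1=DB_1$ is the functional $b\mapsto\lambda(bc)$. These exhaust $A_1$ by (2), so the image of $X$ is $A_{\geq1}$.
\end{proof}

\begin{proposition}\label{prop.rec}
Equation \eqref{eq.mu} defines an automorphism $\mu$ of $C=\Lambda_0$. The algebra $C$ is Frobenius of dimension $4$, and $B\cong B(C,\mu)$.
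\end{proposition}

\begin{proof}
By Lemma \ref{lem.lam} (2), equation \eqref{eq.mu} defines a linear bijection $\mu$. It is multiplicative because $\lambda(xcc')=\lambda(\mu(c')xc)=\lambda(\mu(c)\mu(c')x)$. The map $x\mapsto(c\mapsto\lambda(cx))$ is a bimodule isomorphism $\Lambda_1\to(DC)_\mu$ which turns $\lambda$ into evaluation at $1$. Since $\Lambda$ is strongly graded, the bimodule $\Lambda_1$ is invertible with inverse $\Lambda_{-1}$, and $\Lambda_{\geq0}$ is its tensor algebra. In particular, $DC$ is projective, so $C$ is self-injective. By Lemma \ref{lem.lam} (1), it remains to prove that $C$ is Frobenius of dimension $4$.

Since $A$ is noetherian, $H_A(t)$ converges for $0<t<1$ \cite{SZ}. For $M\in\grmod A$, the ratio $H_M(t)/H_A(t)$ is bounded as $t\to1^-$. Let $\rk M$ be its limit along a fixed ultrafilter on $(0,1)$ converging to $1$. This function is nonnegative, additive on exact sequences and invariant under shifts. Also $\rk k=0$, because $A$ is infinite dimensional. So $\rk X=2$ by \eqref{eq.fund}.

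The module $X$ is stable under right multiplication by $C$. By Lemma \ref{lem.lam} (3) and (4), the kernel of $\theta:C\otimes A\to X(1)$ is $X\Lambda_{-1}\cong X\otimes_C\Lambda_{-1}$. For a finitely generated projective left $C$-module $Q$, put $r(Q)=\rk(X\otimes_CQ)$ and $Q'=\Lambda_{-1}\otimes_CQ$. Tensoring with $Q$, we find
\begin{equation}\label{eq.rank}
r(Q)+r(Q')=\dim Q,\qquad r(C)=2.
\end{equation}

Let $Q$ be indecomposable. We claim that $\dim\soc Q=\dim\tp Q$. If $Q'\not\cong Q$, then $Q\oplus Q'$ is a summand of $C$. So $\dim Q\leq2$ by \eqref{eq.rank}, and the claim is clear. If $Q'\cong Q$, then $Q\cong(DC)_\mu\otimes_CQ$. This is the injective hull of a twist of $\tp Q$ by an automorphism, and the claim follows again.

Put $\delta=\dim(\End Q/\rad\End Q)$. The multiplicity of $Q$ in $C$ is $(\dim\tp Q)/\delta$, and its multiplicity in $DC$ is $(\dim\soc Q)/\delta$. Hence $C$ is Frobenius. A Frobenius form generates $\Lambda_1$ on both sides, so it is a unit of $\Lambda$, and $\Lambda_{-1}\cong C$ as a left module. Taking $Q=C$ in \eqref{eq.rank} gives $\dim C=4$.
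\end{proof}

\begin{theorem}\label{thm.abs}
The assignment $(C,\mu)\mapsto A(C,\mu)$ is a bijection from isomorphism classes of pairs to isomorphism classes of abstract conics. Up to a scalar in degree $1$, every graded isomorphism $A(C,\mu)\to A(C',\mu')$ is induced by an isomorphism of pairs. If $A=A(C,\mu)$ has a presentation $S/(f)$, then $C(A)\cong C$.
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{prop.con} and surjective by Proposition \ref{prop.rec}. Let $B=B(C,\mu)$, and form $\Lambda$ from $B$ as above. Each element of $\Lambda(C,\mu)$ multiplies $B_{\geq n}$ into $B$ for large $n$, so there is a homomorphism $\Lambda(C,\mu)\to\Lambda$ extending the identity of $B$. It is injective because $B_{\geq n}$ contains a unit of $\Lambda(C,\mu)$. It is bijective because both algebras have dimension $4$ in each degree. The same argument identifies $B[(f^!)^{-1}]$ with $\Lambda$, which proves the last assertion.

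A graded isomorphism $B(C,\mu)\to B(C',\mu')$ therefore extends to an isomorphism $\Lambda(C,\mu)\to\Lambda(C',\mu')$, which preserves $\lambda$ up to a scalar. By \eqref{eq.mu}, its degree $0$ part $\alpha$ is an isomorphism of pairs. Since $\xi(c)=\lambda(c\xi)$, its degree $1$ part is a scalar multiple of $\xi\mapsto\xi\circ\alpha^{-1}$. Taking quadratic duals completes the proof.
\end{proof}

\section{Classification of $A$}

In this section we determine which abstract conics lie in a quantum projective plane, and find all such planes.

\begin{theorem}\label{thm.emb}
The presentations $A(C,\mu)=S/(f)$ correspond bijectively to the $\mu$-stable lines $kw\subset L=DC\otimes_CDC$ with $L=Cw$. The element $f$ is central if and only if $\mu(w)=w$ and $cw=w\mu^2(c)$ for all $c\in C$.

In particular, $A(C,\mu)$ is a noncommutative conic if and only if $\mu$ is admissible, and the pairs $(S,kf)$ are classified up to isomorphism by the triples $(C,\mu,kw)$.
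\end{theorem}

\begin{proof}
By Lemma \ref{lem.pres}, we must find the regular normal elements $w$ of degree $2$ in $B=B(C,\mu)$. We use \eqref{eq.twist} to identify $B_2$ with $L$. Write $*$ for the product of $\Lambda(C,\mu)$ and juxtaposition for that of $\Lambda(C,\id)$. Since regular elements of $C$ are units, $w$ is regular in $B$ if and only if $L=Cw$. Assume this. Then $w$ is a unit for both products, and $\mu(w)=\rho w$ for a unit $\rho\in C$.

In $\Lambda(C,\id)$ we have $\lambda(cx)=\lambda(xc)$ and $\lambda(\e(c\e)\e^{-1})=\lambda(\e c)=\lambda(c\e)$. So conjugation by any homogeneous unit preserves $\lambda$, and hence $B_1$. It follows that
$$w*B_1=wB_1=B_1w,\qquad B_1*w=B_1\rho w.$$
Thus $w$ is normal if and only if $B_1\rho=B_1$. This says that every functional vanishing at $1$ vanishes at $\rho$, that is, $\rho\in k$.

Suppose that $\rho\in k$. For $x$ of degree $1$, define $\phi(x)$ by $w*x=\phi(x)*w$. Then $\rho\phi(x)=w\mu^2(x)w^{-1}$, so $\rho\lambda\phi=\lambda$. If $w$ is central in $B$, then it is central in the localization $\Lambda(C,\mu)$. So $\phi=\id$, $\rho=1$, and $cw=c*w=w*c=w\mu^2(c)$. Conversely, these two conditions say that $\phi$ is $C$-linear and preserves $\lambda$. Then $\lambda(c\phi(x))=\lambda(cx)$ for all $c$, so $\phi=\id$ and $w$ is central. Lemma \ref{lem.std} (3) and Theorem \ref{thm.abs} finish the proof.
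\end{proof}

\begin{theorem}\label{thm.list}
Let $k$ be algebraically closed of characteristic $0$. Table 1 lists the admissible pairs up to isomorphism, with only the stated repetition. Hence it lists the noncommutative conics up to isomorphism of graded algebras.
\end{theorem}

\begin{proof}
The first column comes from Lemma \ref{lem.four} and the normal forms of nondegenerate bilinear forms on a plane; see also \cite{HMTW}.

Write the unipotent part of $\mu$ as $\exp\partial$, where $\partial$ is a nilpotent derivation. Define $\delta\in C$ by $\partial(\e)=\delta\e$, that is, $\e(x\delta)=-\e(\partial x)$. On $L=C\e^2$ we have $\partial(c\e^2)=(\partial c+c(\delta+\nu\delta))\e^2$. Every eigenvector of $\mu$ is killed by $\partial$. So, if $\mu$ is admissible, then
\begin{equation}\label{eq.uni}
\partial c+c(\delta+\nu\delta)=0\quad\text{for some unit }c\in C.
\end{equation}
The converse holds when $\mu$ is unipotent.

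{\it Products of algebras $k[u]/(u^n)$.} On each factor let $\e$ be the coefficient of $u^{n-1}$. The derivation $\partial$ preserves each factor. If it is nonzero there, then $\partial u\equiv\gamma u^{m+1}$ modulo $u^{m+2}$, with $\gamma\neq0$ and $1\leq m\leq n-2$. Modulo $u^{m+1}$, we get $\delta\equiv-(n-1-m)\gamma u^m$ and $\partial c\equiv0$, so \eqref{eq.uni} fails. Thus an admissible $\mu$ is semisimple. Up to conjugacy, the semisimple automorphisms of the five algebras, in the order of Table 1, are
$$\text{permutations};\qquad d_a,\ \pi d_a;\qquad d_a;\qquad d_{a,b}\sim d_{b,a},\ \sigma_a;\qquad d_a.$$

For semisimple $\mu$, eigenvectors lift from $L/(\rad C)L$ to $L$. This quotient is a sum of lines, one for each local factor. So $\mu$ is admissible if and only if it has an eigenvector there with all components nonzero. On the line of $k[u]/(u^n)$, the map $d_a$ acts by $a^{2-2n}$. The lines of the factors $k$ are permuted with no scalars. Therefore:
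\begin{itemize}
\item there is no condition for $k^4$ or $k[u]/(u^4)$;
\item for $k^2\times k[u]/(u^2)$, we need $a^{-2}=1$ for $d_a$, and $a^{-2}=\pm1$ for $\pi d_a$;
\item for $k\times k[u]/(u^3)$, we need $a^{-4}=1$;
\item for $k[u]/(u^2)\times k[v]/(v^2)$, we need $a^2=b^2$ for $d_{a,b}$, and nothing for $\sigma_a$, which interchanges the two lines.
\end{itemize}

{\it Conjugacy classes for $N$ and $C_\beta$.} In these cases $\Aut C=W\rtimes G$, where $p\in W$ acts as $\tau_p$ and $g\tau_pg^{-1}=\tau_{g(p)}$ for $g\in G\subset\operatorname{GL}(W)$. For $N$ this follows from the Wedderburn-Malcev theorem, and $G$ is the group of monomial matrices. For $C_\beta$, the group $G$ consists of the maps which preserve $\beta$ up to a scalar. By looking at the symmetric and alternating parts of $\beta$, we find that $G$ is $\operatorname{GL}_2$ for $C_{-1}$, the monomial group for $C_1$, the diagonal group for the other $C_q$, and the abelian group $\{g_{a,c}\}$ for $C_J$.

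The conjugacy classes of $W\rtimes G$ over the class of $g$ correspond to the orbits of the centralizer of $g$ on $W/(g-1)W$. As $G$ contains the scalars, there is one nonzero orbit when this quotient is a line. For $g=1$, the nonzero orbits are represented by $u,u+v$ for $N$, by $u$ for $C_{-1}$, and by $u,v$ for $C_J$. It follows that Table 1 lists all classes for $N$ and $C_{-1}$, and all classes except $\tau_v$ for $C_J$. For $C_q$ with $q\neq-1$ it lists the classes which meet $G$, and these are the semisimple classes.

{\it Admissibility for $M_2(k)$ and $N$.} Take for $\e$ the trace in the first case, and the sum of the coefficients of $u$ and $v$ in the second. Then $\nu=\id$ and $\nu=\sigma_1$ respectively, so $\nu^2=\id$. Since the center is $k$, we get $k\e^2=\{w\in L\mid cw=wc\text{ for all }c\}$. This line is stable under $\Aut C$, so every automorphism is admissible.

{\it Admissibility for $C_\beta$.} Let $\e$ be the coefficient of $s$. Every element of $G$ preserves $k\e$, so it is admissible. If the unipotent part of $\mu$ is $\tau_p$, then $\partial C\subset ks$ and $\delta=-p$. In this case \eqref{eq.uni} is equivalent to $p+\nu(p)=0$.

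For $C_q$, we have $\nu=d_{q^{-1},q}$. If $q=-1$, then every $\tau_p$ fixes $\e^2$, so every automorphism is admissible. If $q\neq-1$, then every unipotent element is some $\tau_p$, and $1+\nu$ is invertible on $W$. So the admissible automorphisms are the semisimple ones.

For $C_J$, we have $\nu(u)=-u$ and $\nu(v)=-v-2u$. So $\tau_u$ is admissible and $\tau_v$ is not. Finally, $\tau_vg_{1,b}$ is unipotent, and its logarithm is given by $\partial u=up$ and $\partial v=bu+vp$ for some $p\in v+ku$. Here $up=s$, $\delta=-p$ and $\delta+\nu\delta=2u$. For $c=1+\gamma_1u+\gamma_2v$, the left side of \eqref{eq.uni} is
$$(b\gamma_2+2)u+\big(\gamma_1+\gamma_2\beta(v,p)-2\gamma_2\big)s.$$
Since $b\neq0$, it vanishes for suitable $\gamma_1,\gamma_2$. So $\tau_vg_{1,b}$ is admissible.
\end{proof}

\begin{example}\label{ex.non}
(1) Let $C=k^2\times k[u]/(u^2)$, with primitive idempotents $e_1,e_2,e_3$. The tensors in Definition \ref{def.A} for $\mu=d_a$ are spanned by $e_1\otimes e_1$, $e_2\otimes e_2$, $u\otimes u$ and $e_3\otimes u+au\otimes e_3$. Writing $x,y,z$ for the images of $e_1,e_2,u$, we get
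$$A(C,d_a)=k\langle x,y,z\rangle/\big(x^2,\;y^2,\;z^2,\;(x+y)z+az(x+y)\big).$$
The map $d_a$ is diagonalizable on $L$ and acts on $L/(\rad C)L$ by $\operatorname{diag}(1,1,a^{-2})$. So, over any field, this abstract conic is a noncommutative conic if and only if $a^2=1$. In particular, the class of noncommutative conics is not closed under twisting.

(2) If $C$ is commutative and $A(C,\mu)$ is a central conic, then $\mu^2=\id$ by Theorem \ref{thm.emb}. So the conics $A(k[u]/(u^4),d_a)$ with $a^2\neq1$ have no central presentation. Since $C$ is not semisimple, they do not occur in \cite{CLW} either.
\end{example}

\section{Classification of $\Projn A$}\label{sec.proj}

For an abstract conic $A$, let $\Tails A$ be the category of all graded modules modulo torsion modules, and let $\tails A$ be its subcategory of noetherian objects. We write $\cA$ and $\cX$ for the images of $A$ and of the module $X$ in Lemma \ref{lem.lam}. An isomorphism $\Projn A\cong\Projn A'$ is an equivalence $\tails A\cong\tails A'$ sending $\cA$ to $\cA'$. Since $A$ is AS-Gorenstein of dimension $2$ and parameter $1$, we have $\Hom(\cA,\cA(i))=A_i$ \cite[Theorem 8.1]{AZ} and Serre duality \cite[Section 4]{YZ}:
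\begin{equation}\label{eq.serre}
\Hom(M,\cA(-1)[1])\cong D\Hom(\cA,M),\quad\text{naturally in }M\in\sD^b(\tails A).
\end{equation}

By Proposition \ref{prop.con} (3), $\grmod A(C,\mu)$ and $\Projn A(C,\mu)$ do not depend on $\mu$. In the next two statements we therefore take $A=A(C,\nu^{-1})$ with $\e(1)=0$. Put
$$\Gamma=C^{\rm op},\qquad R=\begin{pmatrix}\Gamma&\Gamma\\0&k\end{pmatrix},\qquad\cT=\cX\oplus\cA(-1).$$

\begin{proposition}\label{prop.tilt}
With this notation, the following hold.
\begin{enumerate}
\item $\cX$ is the middle term of a nonsplit extension of $\cA$ by $\cA(-1)$, and this determines it up to isomorphism. Moreover $\End\cX\cong\Gamma$.
\item $\RHom(\cT,-)$ is an equivalence $\sD^b(\tails A)\cong\sD^b(\fmod R)$. It takes $\thick\cT$, which contains every $\cA(n)$, to $K^b(\proj R)$.
\item $\uCM^{\ZZ}(A)\cong\sD^b(\fmod\Gamma)$, and $\sD^b(\tails A)/\thick\cT\cong\umod\Gamma$.
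\end{enumerate}
Here $\uCM^\ZZ(A)$ and $\umod\Gamma$ are the stable categories of graded maximal Cohen-Macaulay $A$-modules and of finitely generated $\Gamma$-modules.
\end{proposition}

\begin{proof}
(1) The extension comes from \eqref{eq.fund}. Since $X$ is the kernel of a map of free modules, $\Hom(\cA,\cX(i))=X_i$. As $X_0=0$, the extension does not split. By \eqref{eq.serre}, $\RHom(\cA,\cA(-1))=k[-1]$, which gives uniqueness, and $\RHom(\cA,\cA(i))=A_i$ for $i\geq0$. It follows that $\RHom(\cA,\cX)=0$. Hence $\RHom(\cX,\cA(-1))=0$ by \eqref{eq.serre}, and
$$\RHom(\cX,\cX)\cong\RHom(\cA(-1),\cX)=X_1=\theta C.$$
This isomorphism sends right multiplication by $c$ to $\theta c$, and $c\mapsto\theta c$ is injective by Lemma \ref{lem.lam} (4). So $\End\cX\cong\Gamma$. We have also shown that $\RHom(\cT,\cT)=R$.

(2) Let $P\subset A$ be as in Proposition \ref{prop.con}. Tensoring the Koszul resolution over $P$ with $A$ gives exact sequences
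\begin{equation}\label{eq.euler}
0\to\cA(n-1)\to\cA(n)^2\to\cA(n+1)\to0.
\end{equation}
So $\thick\cT=\thick(\cA\oplus\cA(-1))$ contains every $\cA(n)$.

The restriction functor $\Tails A\to\Tails P\cong\operatorname{Qcoh}\PP^1$ is exact and faithful, commutes with direct sums, and preserves and reflects noetherian objects. Its left adjoint is exact and sends $\mathcal O(n)$ to $\cA(n)$. By Beilinson's theorem, $\mathcal O\oplus\mathcal O(-1)$ is a compact generator of $\sD(\operatorname{Qcoh}\PP^1)$, and a complex $M$ has bounded coherent cohomology if and only if $\RHom(\mathcal O\oplus\mathcal O(-1),M)$ has finite dimensional total cohomology. By adjunction, the same two statements hold for $\cA\oplus\cA(-1)$ in $\sD(\Tails A)$, and hence for $\cT$. By the tilting theorem \cite{Ke}, $\RHom(\cT,-)$ is an equivalence $\sD(\Tails A)\cong\sD(\operatorname{Mod}R)$, and it restricts as claimed.

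(3) By Orlov's theorem \cite[Theorem 2.5]{O}, $\uCM^\ZZ(A)$ is equivalent to the quotient of $\sD^b(\tails A)$ by $\thick\cA(-1)$. Let $e\in R$ be the idempotent of $\cX$. The object $\cA(-1)$ corresponds to the simple $R$-module $R/ReR=k$. So the quotient is $\sD^b(\fmod eRe)=\sD^b(\fmod\Gamma)$ \cite[Theorem 3.2]{Mi}; compare \cite[Proposition 5.2]{SV}. The image of $\cT$ is $\Gamma$, and $\sD^b(\fmod\Gamma)/K^b(\proj\Gamma)\cong\umod\Gamma$ because $\Gamma$ is self-injective \cite{R2}.
\end{proof}

An object $E$ is {\it exceptional} if $\RHom(E,E)=k$. We call $C$ a {\it form of $N$} if $C\otimes\bar k\cong N\otimes\bar k$, where $\bar k$ is an algebraic closure. The next proof uses the open orbit argument for rigid complexes (cf.\ \cite{HS}) and the connecting morphism of an Auslander-Reiten triangle \cite{Ha}.

\begin{lemma}\label{lem.exc}
Suppose that $C$ is not a form of $N$. Two exceptional objects of $\thick\cT$ whose classes in $K_0(\thick\cT)$ agree up to sign are isomorphic up to shift.
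\end{lemma}

\begin{proof}
View an exceptional object $E$ as a minimal complex in $K^b(\add\cT)=K^b(\proj R)$. Since $\Hom(\cX,\cA(-1))=0$ and $\End\cA(-1)=k$, there is a triangle
$$U\otimes\cA(-1)\xrightarrow{\ g\ }Y\xrightarrow{\ j\ }E\longrightarrow,$$
where $U$ is a finite dimensional graded vector space and $Y$ is a minimal complex in $K^b(\add\cX)=K^b(\proj\Gamma)$. Morphisms $U\otimes\cA(-1)\to Y$ are the same as graded linear maps $U\to H(Y)$, where $H(Y)$ is the cohomology of $Y$ as a complex of $\Gamma$-modules.

We claim that $Y$ has zero differential, or equivalently that $H(Y)$ is projective. To prove this we may extend scalars and assume $k=\bar k$. Let $\mathsf S=-\otimes_\Gamma D\Gamma$ be the Serre functor of $K^b(\proj\Gamma)$. It twists a complex by a Nakayama automorphism $\nu$ of $\Gamma$ or its inverse.

First we show that $\mathsf SY\cong Y$. This is clear if $\Gamma$ is symmetric, so by Lemma \ref{lem.four} we may assume $\Gamma=C_\beta$. Take $\nu$ graded. On $W$ it satisfies $\beta(x,y)=\beta(y,\nu x)$, so it is an isometry of determinant $1$. Hence
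$$\beta\big((a+b\nu)x,(a+b\nu)y\big)=\big(a^2+b^2+ab\operatorname{tr}(\nu|_W)\big)\beta(x,y).$$
So the units of $k[\nu|_W]$ form a connected group $G_0$ of automorphisms of $\Gamma$, which contains $\nu$. This group acts on $R$ and fixes the two primitive diagonal idempotents. It therefore acts on the scheme $Z$ of all differentials on the graded projective module underlying $E$.

The graded automorphism group of that module is also connected and acts on $Z$. The cokernel of the tangent map to the orbit map at $E$ is $\Hom(E,E[1])=0$. So the orbit of $E$ is open, and its closure is an irreducible component of $Z$. The group $G_0$ preserves this component and permutes the orbits, so it preserves the dense orbit. Thus $E$, and with it $Y$, is isomorphic to its twist by $\nu$.

Now suppose that $Y$ has an indecomposable summand $Y_0$ which is not a shift of a projective module. Choose
$$0\neq\phi_0\in\Hom(Y_0,\mathsf SY_0)=D\End Y_0$$
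vanishing on the radical of $\End Y_0$. For $h:\Gamma[i]\to Y_0$, the composite $\phi_0h\in D\Hom(Y_0,\Gamma[i])$ is the functional $h'\mapsto\phi_0(hh')$. It is zero because $hh'$ is never invertible. So $H(\phi_0)=0$. Both $Y_0$ and $\mathsf SY_0$ are summands of $Y$, so we obtain $0\neq\phi\in\End Y$ with $H(\phi)=0$.

Then $\phi g=0$, so $\phi=\psi j$ for some $\psi:E\to Y$. The endomorphism $j\psi$ of $E$ is a scalar $a$, so $j\phi=aj$. Since $\Hom(Y,U\otimes\cA(-1))=0$, this gives $\phi=a\cdot\id$. But $H(\phi)=0$ and $H(Y)\neq0$, so $\phi=0$. This contradiction proves the claim.

Return to the original field. By the claim, $E$ splits according to the degrees of $U$ and $Y$. As $E$ is indecomposable, a shift of it is the cone of a map $g:\cA(-1)^m\to\cY$ with $\cY\in\add\cX$. The class $\pm[E]$ determines $m$ and $\cY$. Since $\Hom(E,E[1])=0$, the orbit of $g$ under $\operatorname{GL}_m\times\Aut\cY$ is open in the affine space $\Hom(\cA(-1)^m,\cY)$ over $\bar k$. There is only one open orbit. So two such complexes are isomorphic over $\bar k$, and hence over $k$ by the Noether-Deuring theorem.
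\end{proof}

\begin{theorem}\label{thm.tor}
For $A=A(C,\mu)$ and $A'=A(C',\mu')$, the following are equivalent.
\begin{enumerate}
\item $C\cong C'$.
\item $\grmod A\cong\grmod A'$.
\item $\Projn A\cong\Projn A'$.
\item $\tails A\cong\tails A'$.
\item $\sD^b(\tails A)\cong\sD^b(\tails A')$ as triangulated categories.
\item $\uCM^\ZZ(A)\cong\uCM^\ZZ(A')$ as triangulated categories.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $A$ and $A'$ are twists of the same algebra, so all the other conditions hold. Each of (2) and (3) implies (4), and (4) implies (5). For the remaining implications, we may assume that $A$ and $A'$ are as in Proposition \ref{prop.tilt}.

(6) $\Rightarrow$ (1): By Proposition \ref{prop.tilt} and \cite{R1}, $\Gamma'$ is the endomorphism algebra of a tilting complex over $\Gamma$. Over a local algebra, a minimal tilting complex has only one nonzero term: otherwise a nonradical map from its first term to its last would be a nonzero self-extension. So, if $\Gamma=\prod\Gamma_i$ with $\Gamma_i$ local, then $\Gamma'\cong\prod M_{m_i}(\Gamma_i)$, and $m_i=1$ by dimension. By symmetry and Lemma \ref{lem.four}, only $M_2(k)$ and $N$ remain. They are not derived equivalent, since their numbers of simple modules differ.

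(5) $\Rightarrow$ (1): Let $F:\sD^b(\tails A')\to\sD^b(\tails A)$ be an equivalence. The objects of $K^b(\proj R)$ are the $E\in\sD^b(\fmod R)$ such that, for each $M$, $\Hom(E,M[i])=0$ for large $i$. So $F$ takes $\thick\cT'$ onto $\thick\cT$.

Suppose first that $C$ is neither $M_2(k)$ nor a form of $N$. Then $\Gamma=\prod\Gamma_i$ with $\Gamma_i$ local of dimension $n_i$, where $\sum n_i=4$, and $\cX=\bigoplus\cX_i$ accordingly. The Euler form on $K_0(\thick\cT)$ is given by
\begin{align*}
\chi(\cA(-1),\cA(-1))&=1, & \chi(\cA(-1),\cX_i)&=n_i,\\
\chi(\cX_i,\cA(-1))&=0, & \chi(\cX_i,\cX_j)&=n_i\delta_{ij}.
\end{align*}
Put $E=F(\cA')$ and $E'=F(\cA'(-1))$, and write
$$[E]=\sum r_i[\cX_i]-m[\cA(-1)],\qquad[E']=\sum r_i'[\cX_i]-m'[\cA(-1)].$$
Set $x_i=r_i-m/2$ and $h=\sum n_ix_i$. Then
$$1=\chi(E,E)=\sum n_ir_i^2-m\sum n_ir_i+m^2=\sum n_ix_i^2.$$
By \eqref{eq.serre} for $A'$, we have $\chi(E,M)=-\chi(M,E')$. Taking $M=\cX_i$ and $M=\cA(-1)$ gives $r_i'=m/2-x_i$ and $m'=m-h$. Therefore
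$$3=\dim A'_1=\chi(E',E)=(m^2-1)-(m-h)(m+h)=h^2-1.$$
So $h^2=4=(\sum n_i)(\sum n_ix_i^2)$. Equality holds in the Cauchy-Schwarz inequality, so the $x_i$ are all $1/2$ or all $-1/2$. Thus $[E]=r[\cX]-(2r\mp1)[\cA(-1)]$ for an integer $r$. On the other hand, \eqref{eq.fund} and \eqref{eq.euler} give
$$[\cA(n)]=(n+1)[\cX]-(2n+1)[\cA(-1)].$$
Hence $[E]=[\cA(r-1)]$ or $[E]=-[\cA(-r-1)]$. By Lemma \ref{lem.exc}, $E\cong\cA(n)[i]$ for some $n$ and $i$. After composing $F$ with $(-n)[-i]$, we have $F(\cA')\cong\cA$. Then $F(\cA'(-1))\cong\cA(-1)$ by \eqref{eq.serre} and Yoneda's lemma. Proposition \ref{prop.tilt} (1) now gives $F(\cX')\cong\cX$, and so $C\cong C'$.

By symmetry, it remains to treat the case where each of $C,C'$ is $M_2(k)$ or a form of $N$. By Proposition \ref{prop.tilt} (3), $\umod\Gamma\cong\umod\Gamma'$. This category is zero for $M_2(k)$.

Let $\Gamma$ be a form of $N$, and put $K=\Gamma/\rad\Gamma$. Semisimple algebras are symmetric, so $K\otimes\bar k$ is a symmetric quotient of $N\otimes\bar k$ by a nilpotent ideal. It must be $\bar k\times\bar k$, so $K$ is a quadratic \'etale algebra. Let $\iota$ be its nontrivial automorphism. By Wedderburn's theorem, $\Gamma=K\oplus\rad\Gamma$. The radical has square zero, and it is isomorphic to the bimodule $K_\iota$, since this is true over $\bar k$. So $\Gamma\cong K[x;\iota]/(x^2)$ is determined by $K$. Every indecomposable $\Gamma$-module is simple or projective, and no nonzero map between simple modules factors through a projective. Hence $\umod\Gamma\cong\fmod K$, a nonzero category with center $K$. Thus $\umod\Gamma$ determines $\Gamma$ in the remaining case.
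\end{proof}

Together with Proposition \ref{prop.con} (2) and Theorem \ref{thm.abs}, this gives the classification of the schemes.

\begin{corollary}
Over any field, $\Projn A\mapsto C(A)$ is a bijection from the isomorphism classes of noncommutative conics $\Projn A$ to those of $4$-dimensional Frobenius algebras. For every abstract conic $A$, there is a central conic $A'$ with $\Projn A\cong\Projn A'$.
\end{corollary}

\begin{thebibliography}{HMTW}

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, Noncommutative projective schemes, Adv. Math. 109 (1994), 228--287.

\bibitem[CE]{CE} G. Casnati and T. Ekedahl, Covers of algebraic varieties I, J. Algebraic Geom. 5 (1996).

\bibitem[CLW]{CLW} X. Chen, H. Li and Q. Wu, Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities, arXiv:2611.41164.

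\bibitem[Ha]{Ha} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, Cambridge University Press, 1988.

\bibitem[HMM]{HMM} H. Hu, M. Matsuno and I. Mori, Noncommutative conics in Calabi-Yau quantum projective planes, arXiv:2104.00221.

\bibitem[HMTW]{HMTW} H. Hu, I. Mori, K. Takeda and W. Wu, Noncommutative affine pencils of conics, arXiv:2509.09393.

\bibitem[HMW]{HMW} H. Hu, I. Mori and W. Wu, Classification of noncommutative central conics, arXiv:2602.03236.

\bibitem[HS]{HS} B. Huisgen-Zimmermann and M. Saor\'in, Geometry of chain complexes and outer automorphisms under derived equivalence, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Ke]{Ke} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem[Le]{Le} T. Levasseur, Some properties of non-commutative regular graded rings, Glasgow Math. J. 34 (1992).

\bibitem[Mi]{Mi} J. Miyachi, Localization of triangulated categories and derived categories, J. Algebra 141 (1991).

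\bibitem[O]{O} D. Orlov, Derived categories of coherent sheaves and triangulated categories of singularities, Algebra, Arithmetic, and Geometry II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, Quadratic Algebras, Amer. Math. Soc., 2005.

\bibitem[PT]{PT} D. Presotto and L. de Thanhoffer de V\"olcsey, Some generalizations of preprojective algebras and their properties, arXiv:1412.6899.

\bibitem[R1]{R1} J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989).

\bibitem[R2]{R2} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989).

\bibitem[ST]{ST} B. Shelton and C. Tingey, On Koszul algebras and a new construction of Artin-Schelter regular algebras, J. Algebra 241 (2001).

\bibitem[Sm]{Sm} S. P. Smith, Some finite-dimensional algebras related to elliptic curves, CMS Conf. Proc. 19, Amer. Math. Soc., 1996.

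\bibitem[SV]{SV} S. P. Smith and M. Van den Bergh, Noncommutative quadric surfaces, J. Noncommut. Geom. 7 (2013).

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, Growth of graded noetherian rings, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[YZ]{YZ} A. Yekutieli and J. J. Zhang, Serre duality for noncommutative projective schemes, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[Z]{Z} J. J. Zhang, Twisted graded algebras and equivalences of graded categories, Proc. London Math. Soc. 72 (1996).

\end{thebibliography}

\end{document}
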